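\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\e}{\mathrm{e}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for digital functions along squares of primes]
{A short proof of the Prime Number Theorem for digital functions along squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

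\begin{abstract}
  Drmota and Rivat obtained a power saving in
  $\sum_{n\le x}\Lambda(n)f(n^2)\e(\theta n)$ for a class of strongly
  $q$-multiplicative functions $f$ in large prime bases. We give a short
  and self-contained proof of their theorem by the circle method. The
  argument yields a better exponent under a weaker hypothesis, and the base
  need not be prime.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to measure the independence of a bounded sequence $a(n)$ from the
primes is to ask for a \emph{Prime Number Theorem}, that is, an asymptotic
formula for $\sum_{n\le x}\Lambda(n)a(n)$, where $\Lambda$ is the von
Mangoldt function. For sequences built from the sum $s_q(n)$ of the digits
of $n$ in base $q$ this question goes back to Gelfond \cite{Gelfond}, who
asked for the distribution of $s_q$ in residue classes along the primes and
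along polynomials.

Mauduit and Rivat settled the cases of primes \cite{MRprimes} and of squares
\cite{MRsquares}. Polynomials of any degree were treated in large prime
bases by Drmota, Mauduit and Rivat \cite{DMaR}, and in all large bases by
Drmota, M\"ullner and Rivat \cite{DMuR}. (A preprint claiming the polynomial
case in full is reported in \cite{MS}; we have not seen it and do not use
it.) The two questions were combined by Drmota and Rivat \cite{DR}, who
proved a Prime Number Theorem for $\exp(2\pi i\gamma s_q(n^2))$ and for more
general digital functions along squares.

The aim of this paper is to give a much shorter proof of their result. For
the sum of digits we obtain it in the following form.

\begin{theorem}\label{th:digits}
  Let $q\ge 10^{50}$ be an integer and let $\gamma\in\R$ satisfy
  $(q-1)\gamma\notin\Z$. Then
  \[
    \sum_{n\le x}\Lambda(n)\exp(2\pi i\gamma s_q(n^2))
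    \ll_{q,\gamma} x^{1-\frac{\norm{(q-1)\gamma}^2}{7\log q}}.
  \]
\end{theorem}

This contains \cite[Theorem~1]{DR}, where $\gamma$ is rational and $q$ is a
prime that is large in terms of the denominator of $\gamma$. Taking
$\gamma=j/m$ for $1\le j<m$ and summing by parts, we get, for $q\ge10^{50}$,
$\gcd(m,q-1)=1$ and every $a\in\Z$,
\[
  \#\{p\le x:\ s_q(p^2)\equiv a \bmod m\}
  =\frac{\pi(x)}{m}+O_{q,m}\Bigl(x^{1-\frac1{7m^2\log q}}\Bigr).
\]
Like that of \cite{DR}, our method says nothing about small bases.

\subsection*{Strategy of the proof and plan}

In \cite{DR} Vaughan's identity is applied first, so that the digital
function $f$ has to be carried through the sums of type I and II. This calls
for carry lemmas, Vaaler's approximation and two successive Fourier analyses
of correlations of $f$.

We proceed in the opposite order. Expanding $f$ once in a finite Fourier
series, we are left with the sums $\sum_{n\le x}\Lambda(n)\e(\alpha
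n^2+\theta n)$, in which no digits appear. Outside the major arcs of level
$Q$ these sums save a factor $Q^{1/4}$ (Proposition~\ref{prop:primes}). On
the major arcs of level $Q$ the Fourier coefficients of $f$ have total mass
at most a negative power of $x$ times a small power of $Q$
(Lemma~\ref{le:mixed}). It only remains to multiply the two bounds and to
sum over the levels.

This scheme is the one used by Maynard \cite{Maynard} for primes, and for
polynomial values, with a missing digit. It builds on ideas of Fouvry and
Mauduit \cite{FM} and of Mauduit and Rivat \cite{MRprimes}. The work closest
to ours is \cite{DMuR}, where it is applied to the sum of digits of $P(n)$
with $n$ running over all integers. Lemma~\ref{le:mixed} is a variant of the
hybrid estimate in \cite{Maynard} and \cite{DMuR}. There the middle block of
digits is estimated trivially. We keep the uniform bound on that block, in
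the spirit of the type I estimate of \cite{MRprimes}, so that the smallest
denominators need no separate treatment. Proposition~\ref{prop:primes} is a
weak form of classical estimates of Ghosh \cite{Ghosh} and Harman
\cite{Harman}; we include the standard proof to keep the paper complete.

The general theorem is stated in Section~\ref{sec:results}.
Section~\ref{sec:prelim} contains four lemmas, Section~\ref{sec:sums} deals
with the sums over primes, and Section~\ref{sec:proof} concludes.

\subsection*{Notation and definitions}

We write $\N=\{0,1,2,\dots\}$, $\U$ for the unit circle,
$\e(t)=\exp(2\pi it)$, and $\norm{t}$ for the distance from $t$ to $\Z$.
Throughout, $q\ge2$ is an integer and $x\ge3$. The letter $\eps$ stands for
an arbitrarily small positive number, which within a proof may change from
one occurrence to the next. Unless otherwise indicated, implied constants
depend only on $q$ and $\eps$. We use freely the bound $\tau(n)\ll n^\eps$
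for the number of divisors.

\begin{definition}
  A function $f:\N\to\U$ is strongly $q$-multiplicative if
  $f(aq+b)=f(a)f(b)$ whenever $a\ge0$ and $0\le b<q$. It is proper unless
  $f(n)=\e(\gamma n)$ for some $\gamma$ with $(q-1)\gamma\in\Z$.
\end{definition}

\section{Statement of the results}\label{sec:results}

Let $f$ be strongly $q$-multiplicative. For $\ell\in\N$ and $\alpha\in\R$ put
\[
  G_\ell(\alpha)=\frac1{q^\ell}\sum_{0\le u<q^\ell}f(u)\e(-u\alpha).
\]
Writing $u$ in base $q$ we see that
\begin{equation}\label{eq:product}
  G_\ell(\alpha)=\prod_{0\le i<\ell}G_1(q^i\alpha),
  \qquad\text{so that}\qquad
  G_{k+\ell}(\alpha)=G_k(\alpha)\,G_\ell(q^k\alpha).
\end{equation}
Define $c=c(f)$ and $\eta=\eta(f)$ by
\[
  q^{-2c}=\max_{\alpha\in\R}\abs{G_1(\alpha)G_1(q\alpha)},
  \qquad
  q^{\eta}=\max_{\alpha\in\R}\sum_{0\le r<q}
  \abs{G_1\Bigl(\alpha+\frac rq\Bigr)}.
\]
These are the constants of \cite{DR}, where the Fourier transform is written
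$F_\ell(t)=G_\ell(t/q^\ell)$. We have $0\le c\le\eta$, and $c>0$ if $f$ is
proper (Lemma~\ref{le:norms}).

\begin{theorem}\label{th:main}
  Let $q\ge2$ be an integer, $f$ a strongly $q$-multiplicative function and
  $\eps>0$. Uniformly for $\theta\in\R$,
  \[
    \sum_{n\le x}\Lambda(n)f(n^2)\e(\theta n)
    \ll x^{1+\eps}\left(x^{-2c(f)}+x^{2\eta(f)-\frac1{12}}\right).
  \]
  In particular the sum is $O\bigl(x^{1-2c(f)+\eps}\bigr)$ if
  $\eta(f)\le 1/48$.
\end{theorem}

The main theorem of Drmota and Rivat \cite[Theorem~2]{DR} asserts that, if
$q$ is prime, $f$ is proper and $\eta(f)\le1/2000$, then the same sum is
\begin{equation}\label{eq:DR}
  O\Bigl((\log x)^{5/2}\,
  x^{1-\frac1{40}c(f)+\frac{16}5\eta(f)^2}\Bigr)
\end{equation}
uniformly in $\theta$. Under these hypotheses Theorem~\ref{th:main} with
$\eps=c(f)$ gives the stronger bound $O(x^{1-c(f)})$. See
Remark~\ref{rem:uniform} for the dependence of the constant on $f$.

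Theorem~\ref{th:digits} follows as well. Let $f(n)=\e(\gamma s_q(n))$ and
$\delta=\norm{(q-1)\gamma}$. Lemma~\ref{le:digits} shows that
\begin{equation}\label{eq:digits}
  q^{\eta}\le 3+\log q,\qquad 2c\ge\frac{\delta^2}{6\log q}.
\end{equation}
For $q\ge10^{50}$ we have $\log q\ge 24\log(3+\log q)+\frac12$, whence
\[
  \frac1{12}-2\eta\ge\frac1{24\log q}\ge\frac{\delta^2}{6\log q}.
\]
It suffices to apply Theorem~\ref{th:main} with $\theta=0$ and
$\eps=\delta^2/(42\log q)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{$L^1$ and $L^\infty$ estimates}

The first two lemmas are well known (compare \cite{FM,MRprimes,DR}).

\begin{lemma}\label{le:norms}
  We have $0\le c\le\eta\le1$, and $c>0$ if $f$ is proper. For $\ell\in\N$
  and $\alpha\in\R$,
  \begin{gather}
    \sum_{0\le h<q^\ell}\abs{G_\ell\Bigl(\alpha+\frac h{q^\ell}\Bigr)}
    \le q^{\eta\ell},
    \qquad
    q^\ell\int_0^1\abs{G_\ell(t)}dt\le q^{\eta\ell},\label{eq:L1}\\
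    \abs{G_\ell(\alpha)}\le q^{1-c\ell}.\label{eq:Linf}
  \end{gather}
\end{lemma}

\begin{proof}
  For $\ell\ge1$ write $h=k+rq^{\ell-1}$ with $0\le k<q^{\ell-1}$ and
  $0\le r<q$. By \eqref{eq:product} and periodicity,
  \[
    G_\ell\Bigl(\alpha+\frac h{q^\ell}\Bigr)
    =G_1\Bigl(\alpha+\frac k{q^\ell}+\frac rq\Bigr)\,
    G_{\ell-1}\Bigl(q\alpha+\frac k{q^{\ell-1}}\Bigr).
  \]
  The sum over $r$ of the modulus of the first factor is at most $q^\eta$.
  This proves the first bound in \eqref{eq:L1} by induction, and the second
  follows on integrating over $\alpha\in[0,1]$.

  Since $\abs{G_1}\le1$ we have $c\ge0$ and $\eta\le1$. Parseval's identity
  gives $1=\sum_{0\le h<q^2}\abs{G_2(h/q^2)}^2\le q^{-2c}q^{2\eta}$, so
  $c\le\eta$. Pairing consecutive factors in \eqref{eq:product} we get
  $\abs{G_\ell}\le q^{-2c\floor{\ell/2}}$, hence \eqref{eq:Linf}.

  Finally, if $c=0$ then $\abs{G_1(\alpha)}=\abs{G_1(q\alpha)}=1$ for some
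  $\alpha$. As $f(0)=1$, this forces $f(u)=\e(u\alpha)=\e(uq\alpha)$ for
  $0\le u<q$. Thus $(q-1)\alpha\in\Z$ and
  $f(n)=\e(\alpha s_q(n))=\e(\alpha n)$, so $f$ is not proper.
\end{proof}

The next lemma is needed only for Theorem~\ref{th:digits}.

\begin{lemma}\label{le:digits}
  The function $f(n)=\e(\gamma s_q(n))$ satisfies \eqref{eq:digits}.
\end{lemma}

\begin{proof}
  Here $\abs{G_1(\alpha)}=\varphi(\gamma-\alpha)$, where
  \[
    \varphi(t)=\frac1q\Bigl|\sum_{0\le u<q}\e(ut)\Bigr|
    \le\min\Bigl(1,\frac1{2q\norm t}\Bigr).
  \]
  Hence $q^\eta\le2+\sum_{1\le k\le q/2}1/k\le3+\log q$.

  Since $q(\gamma-\alpha)-(\gamma-q\alpha)=(q-1)\gamma$, one of the numbers
  $t=\gamma-\alpha$, $t=\gamma-q\alpha$ satisfies $\norm t\ge\delta/(q+1)$.
  If $\norm t\ge1/q$ then $\varphi(t)\le\frac12$. Otherwise let
  $k=\floor{q/2}$ and pair the terms $u$ and $u+k$ for $0\le u<k$. As
  $\cos\pi y\le1-4y^2$ on $[0,\frac12]$, we obtain
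  \[
    \varphi(t)\le1-\frac{2k}q\bigl(1-\cos(\pi k\norm t)\bigr)
    \le1-\frac{2k}q\Bigl(\frac{2k}{q+1}\Bigr)^2\delta^2
    \le1-\frac{\delta^2}6.
  \]
  In both cases $\abs{G_1(\alpha)G_1(q\alpha)}\le\exp(-\delta^2/6)$.
\end{proof}

\subsection{A mixed estimate on the major arcs}

From now on $X=q^\lambda$ is the power of $q$ with $x^2<X\le qx^2$. The
major arcs of level $Q$ are
\[
  \Maj(Q)=\Bigl\{\alpha\in\R:\ \abs{\alpha-\frac ar}\le\frac QX
  \text{ for some } a,r\in\Z \text{ with } 1\le r\le Q\Bigr\}.
\]
This set is periodic modulo $1$, increases with $Q$, and is empty for $Q<1$.

\begin{lemma}\label{le:mixed}
  If $Q=q^j$ with $j\in\N$ and $3j<\lambda$, then
  \[
    \sum_{\substack{0\le h<X\\ h/X\in\Maj(Q)}}
    \abs{G_\lambda\Bigl(\frac hX\Bigr)}
    \ll\lambda\,Q^{3(\eta+c)}X^{-c}.
  \]
\end{lemma}

\begin{proof}
  Let $\xi$ run over the rationals in $[0,1)$ with denominator at most $Q$,
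  and let $I_\xi$ be the closed interval of length $Q^{-2}$ centred at
  $\xi$. Distinct $\xi$ are at least $Q^{-2}$ apart modulo $1$, so these
  intervals have disjoint interiors modulo $1$. By periodicity it suffices
  to sum over all $\xi$ and all $h\in\Z$ with $\abs{h-\xi X}\le Q$. Such $h$
  satisfy $h/X\in I_\xi$, because $X\ge2Q^3$.

  We cut the digits into three blocks. By \eqref{eq:product},
  \[
    G_\lambda\Bigl(\frac hX\Bigr)
    =G_{2j}\Bigl(\frac hX\Bigr)\,
    G_{\lambda-3j}\Bigl(\frac{Q^2h}X\Bigr)\,
    G_j\Bigl(\frac hQ\Bigr).
  \]
  The middle factor is $O((X/Q^3)^{-c})$ by \eqref{eq:Linf}. For fixed
  $\xi$, the variable $h$ runs over at most $3Q$ consecutive integers, so
  $\sum_h\abs{G_j(h/Q)}\le3Q^\eta$ by \eqref{eq:L1}. The sum in the lemma is
  therefore
  \begin{equation}\label{eq:blocks}
    \ll Q^{\eta+3c}X^{-c}\sum_\xi\max_{I_\xi}\abs{G_{2j}}.
  \end{equation}
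  Following Gallagher \cite{Gallagher}, we use the inequality
  $\max_I\abs g\le\abs I^{-1}\int_I\abs g+\int_I\abs{g'}$, valid for any
  $C^1$ function $g$ on a compact interval $I$. Since $\abs{G_1}\le1$ and
  $\abs{G_1'}\le\pi q$, differentiating the product in \eqref{eq:product}
  gives $\abs{G_{2j}'}\le\pi q\sum_{0\le i<2j}q^i\abs{G_i}$. Hence, by
  \eqref{eq:L1},
  \[
    \sum_\xi\max_{I_\xi}\abs{G_{2j}}
    \le q^{2j}\int_0^1\abs{G_{2j}}+\int_0^1\abs{G_{2j}'}
    \ll\sum_{0\le i\le2j}q^i\int_0^1\abs{G_i}
    \le\lambda\,Q^{2\eta}.
  \]
  Inserting this in \eqref{eq:blocks} proves the lemma.
\end{proof}

\subsection{Exponential sums}

We recall a standard estimate (see \cite[Chapter~3]{Montgomery}). If
$\abs{\alpha-a/r}\le r^{-2}$ with $\gcd(a,r)=1$, and $K,L\ge1$, then
\begin{equation}\label{eq:minsum}
  \sum_{1\le k\le K}\min\bigl(L,\norm{k\alpha}^{-1}\bigr)
  \ll\Bigl(\frac Kr+1\Bigr)(L+r\log2r).
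\end{equation}
Indeed, when $k$ runs over an interval of length $r/2$, the points $k\alpha$
are at least $1/(2r)$ apart modulo $1$. For $L\ge1$ and $\beta\in\R$ put
\[
  W_L(\beta)=W_L(-\beta)=\sup_{y\le L,\ t\in\R}\
  \Bigl|\sum_{1\le n\le y}\e(\beta n^2+tn)\Bigr|.
\]

\begin{lemma}\label{le:weyl}
  Let $1\le Q\le x^{1/3}$, $\alpha\notin\Maj(Q)$, $1\le M\le x^{2/3}$ and
  $L=x/M$. Then
  \[
    \sum_{1\le k\le4M^2}W_L(k\alpha)^2\ll\frac{x^{2+\eps}}Q.
  \]
\end{lemma}

\begin{proof}
  Dirichlet's theorem provides coprime $a,r$ with $1\le r\le X/Q$ and
  $\abs{\alpha-a/r}\le Q/(rX)\le r^{-2}$. As $\alpha\notin\Maj(Q)$, we have
  $r>Q$. Expanding the square and summing geometric series gives Weyl's
  bound
  \[
    W_L(\beta)^2\ll L+\sum_{1\le d\le L}\min\bigl(L,\norm{2d\beta}^{-1}\bigr).
  \]
  We take $\beta=k\alpha$, sum over $k$, and collect the terms according to
  the value of $2dk\le8M^2L=8Mx$. By the divisor bound and
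  \eqref{eq:minsum}, the result is
  \[
    \ll Mx+x^\eps\Bigl(\frac{Mx}r+1\Bigr)\Bigl(\frac xM+r\Bigr)
    \ll x^\eps\Bigl(\frac{x^2}r+Mx+r\Bigr).
  \]
  Each of the last three terms is $O(x^2/Q)$.
\end{proof}

\subsection{Vaughan's identity}\label{sec:vaughan}

Fix $\theta\in\R$ and put
\[
  S(\alpha)=\sum_{n\le x}\Lambda(n)\e(\alpha n^2+\theta n).
\]
Let $\mu$ be the M\"obius function, and let the subscripts $\le$ and $>$
denote restriction to integers $\le x^{1/3}$ and $>x^{1/3}$. Expanding the
Dirichlet convolution $\Lambda_>=(\mu_\le+\mu_>)*\Lambda_>*1$ and using
$\Lambda*1=\log$ gives Vaughan's identity \cite{Vaughan}
\[
  \Lambda=\Lambda_\le+\mu_\le*\log-(\mu_\le*\Lambda_\le)*1
  +\mu_>*(\Lambda_>*1).
\]
Each of the last three terms has the form $\sum_{mn=k}a_mb_n$. For $k\le x$
only $m\le x^{2/3}$ contribute, and $\abs{a_m},\abs{b_n}\le\log x$. Thus,
up to $O(x^{1/3}\log x)$, the sum $S(\alpha)$ splits into $O(\log x)$ sums
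\begin{equation}\label{eq:T}
  T=\sum_{M\le m<2M}a_m\sum_{n\le x/m}b_n\e(\alpha m^2n^2+\theta mn),
\end{equation}
where $M$ is a power of $2$ with $1\le M\le x^{2/3}$. If $2M\le x^{1/3}$,
the last convolution does not occur, so that $b_n=1$ or $b_n=\log n$.

\section{Sums of type II and of type I}\label{sec:sums}

Let $1\le Q\le x^{1/3}$ and $\alpha\notin\Maj(Q)$. We show that each sum
\eqref{eq:T} satisfies $\abs T^2\ll x^{2+\eps}Q^{-1/2}$. As before,
$L=x/M$.

\subsection{Sums of type II}

Suppose that $2M>Q^{1/2}$. The Cauchy--Schwarz inequality in $n$ gives
\[
  \abs T^2\ll x^\eps L\sum_{M\le m_1,m_2<2M}
  W_L\bigl((m_1^2-m_2^2)\alpha\bigr).
\]
The pairs with $m_1=m_2$ contribute at most $ML$ to this sum. There are at
most $M^2$ other pairs, and for them $\abs{m_1^2-m_2^2}$ takes each value
$k\in[1,4M^2]$ at most $2\tau(k)$ times. By Cauchy--Schwarz again and
Lemma~\ref{le:weyl},
\[
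  \abs T^2\ll x^\eps L\Bigl(ML+\frac{Mx}{Q^{1/2}}\Bigr)
  =x^{2+\eps}\Bigl(\frac1M+\frac1{Q^{1/2}}\Bigr)
  \ll\frac{x^{2+\eps}}{Q^{1/2}}.
\]

\subsection{Sums of type I}

Suppose that $2M\le Q^{1/2}$. Then $b_n=1$ or $b_n=\log n$, so by partial
summation the inner sum in \eqref{eq:T} is $O(W_L(m^2\alpha)\log x)$. By
Cauchy--Schwarz in $m$ and Lemma~\ref{le:weyl},
\[
  \abs T^2\ll x^\eps M\sum_{M\le m<2M}W_L(m^2\alpha)^2
  \ll\frac{Mx^{2+\eps}}Q\le\frac{x^{2+\eps}}{Q^{1/2}}.
\]

Together with Section~\ref{sec:vaughan}, the two cases prove the following.

\begin{proposition}\label{prop:primes}
  If $1\le Q\le x^{1/3}$ and $\alpha\notin\Maj(Q)$, then
  $S(\alpha)\ll x^{1+\eps}Q^{-1/4}$, uniformly for $\theta\in\R$.
\end{proposition}

\section{Proof of the main result}\label{sec:proof}

For $n\le x$ we have $n^2<X$. Fourier inversion modulo $X$ therefore gives
$f(n^2)=\sum_{0\le h<X}G_\lambda(h/X)\e(hn^2/X)$, and so
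\begin{equation}\label{eq:inversion}
  \sum_{n\le x}\Lambda(n)f(n^2)\e(\theta n)
  =\sum_{0\le h<X}G_\lambda\Bigl(\frac hX\Bigr)S\Bigl(\frac hX\Bigr).
\end{equation}
Let $J$ be the largest integer with $q^J\le x^{1/3}$. Then
$0\le3J<\lambda\ll\log x$.

If $h/X\notin\Maj(q^J)$, Proposition~\ref{prop:primes} gives
$S(h/X)\ll x^{1-\frac1{12}+\eps}$. By \eqref{eq:L1} these $h$ contribute to
\eqref{eq:inversion}
\[
  \ll x^{1-\frac1{12}+\eps}X^\eta\ll x^{1+2\eta-\frac1{12}+\eps}.
\]

Every other $h/X$ lies in $\Maj(q^j)\setminus\Maj(q^{j-1})$ for some
$0\le j\le J$. On this set $S(\alpha)\ll x^{1+\eps}q^{-j/4}$, trivially if
$j=0$ and by Proposition~\ref{prop:primes} if $j\ge1$. By
Lemma~\ref{le:mixed} these $h$ contribute
\[
  \ll x^{1-2c+\eps}\sum_{0\le j\le J}q^{j(3\eta+3c-\frac14)}
  \ll x^{1-2c+\eps}\left(1+x^{\eta+c-\frac1{12}}\right).
\]
Since $\eta-c\le2\eta$, this proves the first assertion of
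Theorem~\ref{th:main}. If $\eta\le1/48$, then
$2\eta-\frac1{12}\le-2\eta\le-2c$, which gives the second. \qed

\begin{remark}\label{rem:uniform}
  The constant in \eqref{eq:DR} can be taken to depend on $q$ alone. Since
  $\int_0^1\abs{G_1}^2=1/q$, there is an $\alpha$ with
  $\abs{G_1(\alpha)}^2=1/q$. As
  $\sum_{0\le r<q}\abs{G_1(\alpha+r/q)}^2=1$, we get
  $q^\eta\ge1+q^{-1/2}-q^{-1}$. Thus $\eta(f)\ge\eta_0(q)>0$, and we may
  apply Theorem~\ref{th:main} with $\eps=\eta_0(q)^2$.
\end{remark}

\end{document}
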